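\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Additional conservation laws and simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study one-dimensional systems of $n$ conservation laws which cannot be brought to block diagonal form and which are strictly hyperbolic together with their duals. We prove that such a system either has exactly two additional conservation laws or comes from a split simple Lie algebra. In the latter case the characteristic fields are labelled by the positive roots, the number $r$ of additional conservation laws is the rank, and the ruled variety of the system is a linear section of an explicit complete intersection. No Hamiltonian structure, symmetry or linear degeneracy is assumed. It follows that $r(r+1)/2\le n$, which is sharp, that there are always exactly $r$ commuting flows, and that a third additional conservation law makes the system algebraic, linearly degenerate and reducible to the $n$-wave equations.
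\end{abstract}

\section{Introduction}

A physical model written as a system of conservation laws
\begin{equation}\label{CL}
u^i_t=\frac{d}{dx}f^i(u),\qquad i=1,\dots,n,
\end{equation}
often conserves more quantities than it has equations. The extra ones, such as energy or entropy, carry much of its structure: one additional conservation law with convex density already makes the system symmetric hyperbolic \cite{G-61,FL-71}. For $n\ge3$ the equations for an additional conservation law are overdetermined. How many solutions can they have, and which systems have many?

By a {\it conservation law} we mean a form $B(u)dx+A(u)dt$ that is closed on all solutions of (\ref{CL}). Linear combinations of $dx$, $dt$ and $u^idx+f^idt$ are called {\it canonical}. The number $r$ of {\it additional} conservation laws is the dimension of the space of all conservation laws modulo the canonical ones.

For diagonalizable systems $r$ is infinite \cite{T-85,S-94}. A Hamiltonian system \cite{DN-83} conserves momentum and energy, and generically $r=2$ \cite{T-85}. Jenssen and Kogan \cite{JK-12} studied the question in terms of the frame of eigenvectors and settled the case $n=3$. Without Riemann invariants one has $r\le2$ for $n=3,4$ (see \cite{A-19}). For larger $n$ there are exceptional systems. Ferapontov \cite{F-95} turned homogeneous isoparametric hypersurfaces into nondiagonalizable systems equivalent to the $n$-wave equations. His formulas make sense for symmetric spaces of any rank (cf. \cite{Te-97}), and then give $r>2$. We show that, under natural hypotheses, this construction and its linear sections account for all systems with $r>2$.

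We use the geometric language of Agafonov and Ferapontov \cite{AF-96} and Agafonov \cite{A-19}. Let $\mathcal C$ be the $(n+r+2)$-dimensional space of all conservation laws. Evaluating densities and fluxes at $u$ gives two vectors $p(u),q(u)\in\mathcal C^*$. The lines $p(u)q(u)$ sweep out the {\it ruled variety} of the system,
$$
\Sigma\subset\mathbb P(\mathcal C^*)=\mathbb P^{n+r+1},\qquad \dim\Sigma=n+1 .
$$
Its tangent spaces are constant along the generators, so $\Sigma$ is a variety with degenerate Gauss map \cite{AG-01}. It determines the system up to reciprocal transformations and the choice of canonical laws, and these changes act on $\Sigma$ projectively. For two additional conservation laws with densities $B,N$, projective duality leads to the {\it dual system} \cite{A-19}
\begin{equation}\label{dualsys}
\left(\frac{\partial B}{\partial u^i}\right)_t=\frac{d}{dx}\left(\frac{\partial N}{\partial u^i}\right),\qquad i=1,\dots,n .
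\end{equation}

We call (\ref{CL}) {\it doubly hyperbolic} if both (\ref{CL}) and one of its duals are strictly hyperbolic. Every strictly hyperbolic Hamiltonian system has this property. We call (\ref{CL}) {\it indecomposable} if no change of field variables makes its matrix block diagonal. For indecomposable doubly hyperbolic systems we prove the following.
\begin{itemize}
\item If $r\ge3$, then $\Sigma$ is a linear section of a variety attached to a split simple Lie algebra of rank $r$ with $n$ positive roots. All these algebras and all generic sections occur (Theorems \ref{models} and \ref{main}).
\item The inequality $r(r+1)/2\le n$ holds and is sharp. Unless $n$ is one of the numbers $6,9,10,12,15,16,20,21,24,\dots$ given by the root systems, $r=2$ (Corollary \ref{bound}).
\item The number of commuting flows, including the translations in $x$ and $t$, equals $r$ (Corollary \ref{noether}).
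\item If $r\ge3$, then the system is algebraic and linearly degenerate, and its solutions come from the $n$-wave hierarchy (Corollary \ref{algebraic} and the Remark after it).
\end{itemize}
We do not classify the case $r=2$. It contains the generic Hamiltonian systems, which depend on an arbitrary function of $n$ variables, and also the non-Hamiltonian systems constructed in Section \ref{concl}.

The closest earlier result is Thorbergsson's theorem \cite{Th-91}, also proved by Olmos \cite{O-93}: a compact irreducible isoparametric submanifold of rank at least three is an orbit of the isotropy representation of a symmetric space. Our setting is local, and it has no metric and no constant curvatures. Both have to be produced by the proof. Three ideas are borrowed from isoparametric geometry: moving only along characteristic directions that lie outside a given slice (Heintze and Liu \cite{HL-99}), reflecting in focal hyperplanes (Terng \cite{Te-85}), and recovering a Lie bracket from a polar representation (Eschenburg and Heintze \cite{EH-99}). We use none of their theorems.

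Here is the smallest example. Let $h^1,h^2$ be generic traceless diagonal $4\times4$ matrices and let $g(x,t)\in SO(4)$. The equation
$$
(g\,h^1g^{-1})_t=(g\,h^2g^{-1})_x
$$
consists of nine conservation laws for six unknowns, so $n=6$ and $r=3$. Its ruled variety is a hyperplane section of the variety
$$
\tr p^2=\tr h^2,\qquad \tr p^3=\tr h^3,\qquad \tr p^4=\tr h^4
$$
in $\mathbb P^{11}$, where $p$ is symmetric, $h$ is diagonal and both are traceless (here the superscripts are powers). Our theorem says that {\it every} indecomposable doubly hyperbolic 6-component system with $r\ge3$ is a hyperplane section of this variety, or of its analogue for $SO(3,1)$ or $SO(2,2)$.

\section{Conservation laws, commuting flows and duality}

All objects are real and smooth, $n\ge3$, and all statements are local. We shrink the domain so that each of the finitely many functions whose vanishing matters is either identically zero or nowhere zero. The hypotheses are required to hold on the smaller domain, which is automatic in the analytic case. Thus the conclusions hold near every point of an open dense set. Greek indices run over $I=\{1,\dots,n\}$, and all sums are written explicitly.

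Let (\ref{CL}) be strictly hyperbolic, with characteristic speeds $\lambda_\alpha$. Choose characteristic vector fields $\xi_\alpha$ with dual forms $\omega^\alpha$. Choose also eigenvectors $e_\alpha(u)\in\R^n$ of $\nabla f$, with dual basis $e^\alpha$. It will be important that $\xi_\alpha$ and $e_\alpha$ can be rescaled independently. Put
$$
[\xi_\beta,\xi_\gamma]=\sum_\alpha c^\alpha_{\beta\gamma}\xi_\alpha,\qquad
\xi_\beta e_\gamma=\sum_\alpha\Gamma^\alpha_{\beta\gamma}e_\alpha .
$$
The compatibility conditions of these equations are
\begin{equation}\label{jacobi}
\sum_{{\rm cycl}(\beta,\gamma,\delta)}\Big(\xi_\delta c^\alpha_{\beta\gamma}+\sum_\eps c^\eps_{\beta\gamma}c^\alpha_{\delta\eps}\Big)=0,
\end{equation}
\begin{equation}\label{flat}
\xi_\alpha\Gamma^\delta_{\beta\gamma}-\xi_\beta\Gamma^\delta_{\alpha\gamma}
+\sum_\eps\left(\Gamma^\delta_{\alpha\eps}\Gamma^\eps_{\beta\gamma}-\Gamma^\delta_{\beta\eps}\Gamma^\eps_{\alpha\gamma}-c^\eps_{\alpha\beta}\Gamma^\delta_{\eps\gamma}\right)=0.
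\end{equation}

A {\it commuting flow} is a system $u_s=\tilde f(u)_x$ such that $\nabla\tilde f$ commutes with $\nabla f$. This means that $d\tilde f=\sum h_\alpha\omega^\alpha e_\alpha$ for some functions $h_\alpha$. Such a form is closed if and only if, for distinct indices,
\begin{gather}
\Gamma^\alpha_{\beta\gamma}h_\gamma-\Gamma^\alpha_{\gamma\beta}h_\beta=c^\alpha_{\beta\gamma}h_\alpha,\label{H1}\\
\xi_\beta h_\gamma+(\Gamma^\gamma_{\beta\gamma}-c^\gamma_{\beta\gamma})h_\gamma=\Gamma^\gamma_{\gamma\beta}h_\beta.\label{H2}
\end{gather}
The forms $du$ and $df$ give two solutions $H^1$ and $H^2$. The vectors $H_\alpha=(H^1_\alpha,H^2_\alpha)=H^1_\alpha\,(1,\lambda_\alpha)$ are pairwise independent, so
$$
[\alpha\beta]:=\det(H_\alpha,H_\beta)\ne0\qquad(\alpha\ne\beta).
$$
The only linear relation among three of them is $[\beta\gamma]H_\alpha+[\gamma\alpha]H_\beta+[\alpha\beta]H_\gamma=0$. Comparing it with (\ref{H1}), we get for distinct indices
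\begin{equation}\label{k}
\Gamma^\alpha_{\beta\gamma}=k^\alpha_{\beta\gamma}[\alpha\beta],\qquad
c^\alpha_{\beta\gamma}=-k^\alpha_{\beta\gamma}[\beta\gamma],\qquad k^\alpha_{\beta\gamma}=k^\alpha_{\gamma\beta},
\end{equation}
and (\ref{H1}) takes the form
\begin{equation}\label{H3}
k^\alpha_{\beta\gamma}\left([\beta\gamma]h_\alpha+[\gamma\alpha]h_\beta+[\alpha\beta]h_\gamma\right)=0 .
\end{equation}
Up to a nonzero factor, $k^\alpha_{\beta\gamma}$ is the wave interaction coefficient $e^\alpha(\nabla^2f(e_\beta,e_\gamma))$.

A function $B$ is a conserved density if and only if its Hessian is diagonal in the basis $e_\alpha$, that is, $d(\nabla B)=\sum\psi_\alpha\omega^\alpha e^\alpha$. Conversely, each closed form of this kind defines a conservation law modulo the canonical ones. The form is closed if and only if, for distinct indices,
\begin{gather}
\Gamma^\beta_{\gamma\alpha}\psi_\beta-\Gamma^\gamma_{\beta\alpha}\psi_\gamma=c^\alpha_{\beta\gamma}\psi_\alpha,\label{P1}\\
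\xi_\beta\psi_\gamma-(\Gamma^\gamma_{\beta\gamma}+c^\gamma_{\beta\gamma})\psi_\gamma=-\Gamma^\beta_{\gamma\gamma}\psi_\beta.\label{P2}
\end{gather}
By (\ref{k}), equation (\ref{P1}) is equivalent to
\begin{equation}\label{P3}
k^\alpha_{\beta\gamma}\psi_\alpha+k^\beta_{\gamma\alpha}\psi_\beta+k^\gamma_{\alpha\beta}\psi_\gamma=0 .
\end{equation}

\begin{definition}
A strictly hyperbolic system is doubly hyperbolic if it has conserved densities $B,N$ such that the equation $\det(\Hess N-\kappa\Hess B)=0$ has $n$ distinct roots $\kappa_\alpha$. It is indecomposable if there is no partition of $I$ into two nonempty parts for which both corresponding distributions, spanned by the fields $\xi_\alpha$, are integrable.
\end{definition}

The roots $\kappa_\alpha=\psi^N_\alpha/\psi^B_\alpha$ are the characteristic speeds of (\ref{dualsys}). For a Hamiltonian system, the momentum and the energy give $\kappa_\alpha=\lambda_\alpha$. The dual system has the same characteristic fields as (\ref{CL}) (see \cite{A-19}), and its eigenvectors are the $e^\alpha$. Hence {\it duality interchanges commuting flows and additional conservation laws}.

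\begin{lemma}\label{basic}
Let the system be doubly hyperbolic.\\
1) For each triple of distinct indices, the coefficients $k^\alpha_{\beta\gamma},k^\beta_{\gamma\alpha},k^\gamma_{\alpha\beta}$ are either all zero or all nonzero. In the latter case we call the triple {\rm interacting}.\\
2) The system is indecomposable if and only if any two indices are joined by a chain of overlapping interacting triples.\\
3) If the system is indecomposable, then a conservation law whose $\psi$ vanishes at one point is canonical.
\end{lemma}
{\it Proof:} The vectors $(\psi^B_\alpha,\psi^N_\alpha)$ are pairwise independent and satisfy (\ref{P3}). This gives 1). By (\ref{k}) and 1), both distributions of a partition are integrable exactly when no interacting triple meets both parts. This gives 2). Finally, (\ref{P2}) expresses $\xi_\beta\psi_\gamma$ linearly through $\psi$ for $\beta\ne\gamma$. Differentiating (\ref{P3}) for an interacting triple containing $\beta$ does the same for $\xi_\beta\psi_\beta$. So $\psi$ obeys a linear ordinary differential equation along every curve, and 3) follows. \hfill$\Box$

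\section{Ruled varieties of simple Lie algebras}

Let $\fg$ be a split real simple Lie algebra of rank $r\ge2$ with $n$ positive roots. Let $\fa$ be a split Cartan subalgebra and $\vartheta$ an involutive automorphism equal to $-1$ on $\fa$. Write $\fg=\fk\oplus\fp$ for the decomposition into the $\pm1$-eigenspaces of $\vartheta$. We label the positive roots by $I$ and denote their values on $h\in\fa$ by $h_\alpha$. For root vectors $R_\alpha$ put
$$
X_\alpha=R_\alpha+\vartheta R_\alpha,\qquad E_\alpha=\vartheta R_\alpha-R_\alpha .
$$
The $X_\alpha$ form a basis of $\fk$, and $\fp=\fa\oplus L$, where $L$ is the span of the $E_\alpha$. Moreover,
$$
[X_\alpha,h]=h_\alpha E_\alpha,\qquad [X_\alpha,E_\alpha]=Z_\alpha,\qquad [X_\alpha,E_\gamma]\in L\quad(\gamma\ne\alpha),
$$
where $Z_\alpha\in\fa$ is a nonzero multiple of the coroot.

Let $K\subset GL(\fp)$ be the connected group with Lie algebra $\fk$. For $g\in K$ consider the $r$-dimensional subspace
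$$
\Pi_g=\{(gh,h):\ h\in\fa\}\subset\fp\oplus\fa .
$$
Call a subspace $V\subset\fp\oplus\fa$ of codimension $r-2$ {\it admissible} if $V\cap\Pi_1$ is a plane on which the positive roots are pairwise independent. A generic $V$ is admissible. For $g$ near the identity, the lines $\mathbb P(V\cap\Pi_g)$ sweep out a ruled variety
$$
\Sigma(\fg,\vartheta,V)\subset\mathbb P(V)=\mathbb P^{n+r+1}.
$$

\begin{theorem}\label{models}
For admissible $V$, the variety $\Sigma(\fg,\vartheta,V)$ is the ruled variety of an indecomposable doubly hyperbolic $n$-component system with exactly $r$ additional conservation laws.
\end{theorem}
{\it Proof:} Choose generic linear forms $x,t$ on $V$, and let $p=(gh^1,h^1)$, $q=(gh^2,h^2)$ be the basis of $V\cap\Pi_g$ dual to them. The subspace $V_0=V\cap\{x=t=0\}$ is complementary to $\Pi_g$. Let $\hat e_\alpha\in V_0$ be congruent to $(gE_\alpha,0)$ modulo $\Pi_g$, and let $\xi_\alpha$ be the left invariant field on $K$ defined by $X_\alpha$. The derivatives of $p$ and $q$ lie in $V_0$, so
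$$
\xi_\alpha p=h^1_\alpha\hat e_\alpha,\qquad \xi_\alpha q=h^2_\alpha\hat e_\alpha .
$$
Take $n$ linear forms $\ell^i$ on $V$ that are independent on the span of the $\hat e_\alpha$. Then $u^i=\ell^i(p)$ and $f^i=\ell^i(q)$ define a system with characteristic fields $\xi_\alpha$ and distinct speeds $h^2_\alpha/h^1_\alpha$. Every $\ell\in V^*$ gives a conservation law $\ell(p)dx+\ell(q)dt$.

Put $\widehat\Pi_g=\Pi_g\oplus(gL,0)$. If $\ell$ vanishes on $V\cap\widehat\Pi_g$, then $\psi_\alpha=\ell(\xi_\alpha\hat e_\alpha)$ at the point $g$. We have $\xi_\alpha\hat e_\alpha\equiv(gZ_\alpha,0)$ modulo $\widehat\Pi_g$. Hence every vector $\psi_\alpha=\varphi(Z_\alpha)$ with $\varphi\in\fa^*$ occurs. The coroots span $\fa$ and are pairwise independent. So there are at least $r$ additional laws, and the system is doubly hyperbolic.

By (\ref{k}), a triple of roots is interacting exactly when one of them is the sum of the other two. The root system is irreducible, so the system is indecomposable. By (\ref{P3}), $\psi$ is determined by its values on the simple roots. Lemma \ref{basic} now shows that there are exactly $r$ additional laws. \hfill$\Box$\\

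For $V=\fp\oplus\langle h^1,h^2\rangle$ one gets Ferapontov's systems $(gh^1)_t=(gh^2)_x$. Our main result is the converse to Theorem \ref{models}.

\begin{theorem}\label{main}
Let an indecomposable doubly hyperbolic system of $n$ conservation laws have $r\ge3$ additional conservation laws. Then there are a split real simple Lie algebra $\fg$ of rank $r$ with $n$ positive roots, an involution $\vartheta$ as above and an admissible subspace $V$, such that the ruled variety of the system, together with its generators, is locally projectively equivalent to $\Sigma(\fg,\vartheta,V)$.
\end{theorem}

The proof occupies Sections \ref{plane}--\ref{lie}, where we assume the hypotheses of Theorem \ref{main} throughout. The symbols $\fa,\fk,\fp,L,X_\alpha,E_\alpha,Z_\alpha$ will be defined anew from the system. In the end they acquire their meaning above, up to scaling.

\section{Characteristic fields as points of the projective plane}\label{plane}

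Complete $B,N$ by a third additional conservation law, and collect the three functions $\psi_\alpha$ into a vector $\Psi_\alpha\in\R^3$. These vectors are pairwise independent, and by Lemma \ref{basic} they span $\R^3$. We identify the index $\alpha$ with the point $[\Psi_\alpha]$ of the real projective plane. A {\it line} is the set of all indices lying on a projective line through two of them. No line is the whole of $I$. By (\ref{P3}), interacting triples are collinear. This gives a rule that we use constantly:
\begin{equation}\label{rule}
c^\alpha_{\beta\gamma}=\Gamma^\alpha_{\beta\gamma}=0\quad\mbox{unless }\alpha,\beta,\gamma\mbox{ lie on a line.}
\end{equation}
Repeated indices are allowed here.

\begin{lemma}\label{pasch}
Let $\{\delta,\beta,\gamma\}$ and $\{\delta,\sigma,\tau\}$ be interacting triples on different lines. Then, possibly after interchanging $\sigma$ and $\tau$, there is an index $\eps$ such that $\{\beta,\sigma,\eps\}$ and $\{\gamma,\tau,\eps\}$ are interacting.
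\end{lemma}
{\it Proof:} No three of $\beta,\gamma,\sigma,\tau$ are collinear. Write (\ref{flat}) for the indices $(\sigma,\beta,\gamma,\tau)$. By (\ref{rule}) the derivatives drop out, and each sum has at most one term:
\begin{equation}\label{J}
\Gamma^\tau_{\sigma\delta}\Gamma^\delta_{\beta\gamma}
=\Gamma^\tau_{\beta\eps'}\Gamma^{\eps'}_{\sigma\gamma}+c^\eps_{\sigma\beta}\Gamma^\tau_{\eps\gamma}.
\end{equation}
Here $\eps=\beta\sigma\cap\gamma\tau$ and $\eps'=\beta\tau\cap\gamma\sigma$, and a term is absent if its point is not in $I$. The left side is nonzero, hence so is one of the terms on the right. \hfill$\Box$

\begin{lemma}\label{gen}
For every line $F$ and every $\alpha\in F$ there is an interacting triple $\{\alpha,\sigma,\tau\}$ with $\sigma,\tau\notin F$. Consequently:\\
1) a function annihilated by all $\xi_\sigma$ with $\sigma\notin F$ is constant;\\
2) a solution of (\ref{H1}) or of (\ref{P1}) whose components outside $F$ vanish is zero.
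\end{lemma}
{\it Proof:} Let $F_0$ be the set of those $\alpha\in F$ that have such a triple, and suppose $F_0\ne F$. By indecomposability, some interacting triple contains an index $\alpha\in F\setminus F_0$ and an index $\delta\notin F\setminus F_0$. As $\alpha\notin F_0$, this triple lies in $F$. So $\delta\in F_0$, and there is an interacting triple $\{\delta,\sigma,\tau\}$ with $\sigma,\tau\notin F$. By Lemma \ref{pasch}, $\alpha$ belongs to an interacting triple together with $\sigma$ or $\tau$. Then $\alpha\in F_0$, a contradiction.

For a triple as in the statement, $[\xi_\sigma,\xi_\tau]$ is a nonzero multiple of $\xi_\alpha$ plus fields with indices outside $F$. This gives 1). Equations (\ref{H3}) and (\ref{P3}) for this triple give 2). \hfill$\Box$\\

The next lemma is the origin of the integrality properties of root systems. It uses the fact that the configuration is real.

\begin{lemma}\label{additive}
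Fix a point $u$ and a line $F$. There are nonzero multiples $v_\alpha$ of $\Psi_\alpha$, $\alpha\in F$, such that $v_\alpha\pm v_\beta\pm v_\gamma=0$, with suitable signs, for every interacting triple in $F$.
\end{lemma}
{\it Proof:} Send $F$ to infinity. Each interacting triple $\{\alpha,\sigma,\tau\}$ with $\alpha\in F$ and $\sigma,\tau\notin F$ gives a segment $\sigma\tau$ of direction $\alpha$ in the affine plane. Let $v_\alpha$ be the vector of a longest such segment. It exists by Lemma \ref{gen}.

Let $\{\alpha,\beta,\gamma\}\subset F$ be interacting. By Lemma \ref{pasch}, the longest segment of direction $\alpha$ is a side of a triangle whose other sides are such segments of directions $\beta$ and $\gamma$. So $v_\alpha=b\,v_\beta+c\,v_\gamma$ with $|b|,|c|\le1$. Thus, in the unique linear relation among $v_\alpha,v_\beta,v_\gamma$, the coefficient of $v_\alpha$ has maximal absolute value. By symmetry, so do the other two. \hfill$\Box$\\

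Fix $\delta\in I$, and join $\beta$ to $\gamma$ whenever $\{\delta,\beta,\gamma\}$ is interacting. A component of this graph with more than one vertex will be called a {\it $\delta$-string}. It lies on a line through $\delta$. Change signs so that all its vectors $v_\beta$ lie on one side of $\R v_\delta$. Then joined vectors differ by $\pm v_\delta$. Therefore {\it a $\delta$-string is a path} $\beta_0,\dots,\beta_l$ with
\begin{equation}\label{string}
v_{\beta_j}=v_{\beta_0}+j\,v_\delta,\qquad j=0,\dots,l.
\end{equation}
In particular, the graph contains no triangles.

\section{Structure equations}

\begin{proposition}\label{frames}
The fields $\xi_\alpha$ and the eigenvectors $e_\alpha$ can be scaled so that $c^\alpha_{\beta\gamma}$ and $\Gamma^\alpha_{\beta\gamma}$ are constant for distinct indices, and
$$
c^\alpha_{\beta\alpha}=\Gamma^\alpha_{\beta\alpha}=0\qquad(\beta\ne\alpha).
$$
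In particular, the $\xi_\alpha$ span an $n$-dimensional Lie algebra $\fk$.
\end{proposition}
{\it Proof:} Let $\{\alpha,\beta,\gamma\}$ be an interacting triple on a line $F$, and let $\sigma\notin F$. By (\ref{rule}), equations (\ref{jacobi}) and (\ref{flat}) reduce to
\begin{equation}\label{off}
\begin{array}{l}
\xi_\sigma\log|c^\alpha_{\beta\gamma}|=c^\beta_{\sigma\beta}+c^\gamma_{\sigma\gamma}-c^\alpha_{\sigma\alpha},\\[4pt]
\xi_\sigma\log|\Gamma^\alpha_{\beta\gamma}|=c^\beta_{\sigma\beta}+\Gamma^\gamma_{\sigma\gamma}-\Gamma^\alpha_{\sigma\alpha}.
\end{array}
\end{equation}

{\it The fields $\xi_\alpha$.} For each $\alpha$ choose one interacting triple $\{\alpha,\beta,\gamma\}$, and let $F$ be its line. The product $c^\beta_{\gamma\alpha}c^\gamma_{\alpha\beta}$ is quadratic in the scale of $\xi_\alpha$ and does not depend on the other scales. Normalize it to $\pm1$. Then (\ref{off}) gives $c^\alpha_{\sigma\alpha}=0$ for $\sigma\notin F$.

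For $\delta\in F\setminus\{\alpha\}$ take an interacting triple $\{\delta,\sigma,\tau\}$ with $\sigma,\tau\notin F$. The $\alpha$-component of the Jacobi identity for $\xi_\sigma,\xi_\tau,\xi_\alpha$ reduces to $c^\delta_{\sigma\tau}c^\alpha_{\alpha\delta}=0$. Hence $c^\alpha_{\delta\alpha}=0$ for all $\alpha,\delta$. Now (\ref{off}) and Lemma \ref{gen} show that all $c^\alpha_{\beta\gamma}$ are constant.

{\it The eigenvectors $e_\alpha$.} Put $\varphi_\alpha=\sum_\delta\Gamma^\alpha_{\delta\alpha}\omega^\delta$. By (\ref{flat}) and (\ref{rule}),
\begin{equation}\label{dphi}
d\varphi_\alpha(\xi_\sigma,\xi_\tau)=0\quad\mbox{if $\alpha$ is not on the line $\sigma\tau$.}
\end{equation}
For an interacting triple on a line $F$ consider the form
$$
\zeta^\alpha_{\beta\gamma}=d\log|\Gamma^\alpha_{\beta\gamma}|+\varphi_\alpha-\varphi_\gamma .
$$
By (\ref{off}) it vanishes on $\xi_\sigma$ for $\sigma\notin F$. For $\delta\in F\setminus\{\alpha,\gamma\}$ take $\sigma,\tau$ as before. Then (\ref{dphi}) gives
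$$
0=d\zeta^\alpha_{\beta\gamma}(\xi_\sigma,\xi_\tau)=-c^\delta_{\sigma\tau}\,\zeta^\alpha_{\beta\gamma}(\xi_\delta).
$$
Further, the form $\zeta^\alpha_{\beta\gamma}+\zeta^\gamma_{\beta\alpha}$ is exact, so it vanishes by Lemma \ref{gen}. Therefore
$$
\zeta^\alpha_{\beta\gamma}=P(\alpha;\beta,\gamma)\,\omega^\alpha-P(\gamma;\beta,\alpha)\,\omega^\gamma
$$
for some functions $P$.

Apply the operator $\xi_\delta+(\varphi_\tau-\varphi_\gamma)(\xi_\delta)$ to (\ref{J}). It annihilates both terms on the right, because $\delta\notin\{\tau,\gamma,\eps'\}$. Hence $P(\delta;\beta,\gamma)=P(\delta;\sigma,\tau)$ whenever the two triples lie on different lines. By Lemma \ref{gen}, $\delta$ belongs to interacting triples on at least two lines. So $P(\delta;\cdot,\cdot)=P_\delta$ depends only on $\delta$.

With $\tilde\varphi_\alpha=\varphi_\alpha-P_\alpha\omega^\alpha$ we now have $d\log|\Gamma^\alpha_{\beta\gamma}|=\tilde\varphi_\gamma-\tilde\varphi_\alpha$. By indecomposability, $d\tilde\varphi_\alpha$ does not depend on $\alpha$. To evaluate this form on $\xi_\sigma,\xi_\tau$, take $\alpha$ off the line $\sigma\tau$. The value is zero by (\ref{dphi}) and (\ref{rule}). Thus $\tilde\varphi_\alpha=d\phi_\alpha$, and the eigenvectors $\exp(-\phi_\alpha)e_\alpha$ have the required properties. \hfill$\Box$

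\section{A flat connection}\label{conn}

We fix the frames of Proposition \ref{frames}. Equations (\ref{H1}) and (\ref{P1}) now have constant coefficients. Let $\fa\subset\R^I$ and $\fb\subset\R^I$ be their respective spaces of solutions. Let $\ev_\beta\in\fb^*$ be the $\beta$-th coordinate, and let $L=\R^I$ with the standard basis $E_\alpha$. Define constant operators as follows.
\begin{itemize}
\item $\Gamma_\beta:L\to L$ has the entry $\Gamma^\alpha_{\beta\gamma}$ in row $\alpha$ and column $\gamma$ if $\alpha,\beta,\gamma$ are distinct, and zeros elsewhere.
\item $\mu_\beta:\fa\to L$ sends $h$ to $h_\beta E_\beta$.
\item $\nu_\beta:L\to\fb^*$ sends $E_\beta$ to $\ev_\beta$ and the other $E_\gamma$ to zero.
\end{itemize}
For $\alpha\ne\beta$ we have $\nu_\alpha\mu_\beta=0$, and (\ref{H1}), (\ref{P1}) read
\begin{equation}\label{cocycle}
\Gamma_\alpha\mu_\beta-\Gamma_\beta\mu_\alpha=\sum_\eps c^\eps_{\alpha\beta}\mu_\eps,\qquad
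\nu_\alpha\Gamma_\beta-\nu_\beta\Gamma_\alpha=\sum_\eps c^\eps_{\alpha\beta}\nu_\eps .
\end{equation}

The functions $H^1$ and $\psi^B$ take values in $\fa$ and $\fb$, and none of their components vanishes. Define $u$-dependent operators $a:L\to\fa$ and $b:\fb^*\to L$ by
$$
aE_\beta=\frac{\xi_\beta H^1}{H^1_\beta},\qquad bw=-\sum_\beta\frac{w(\xi_\beta\psi^B)}{\psi^B_\beta}E_\beta .
$$
By (\ref{H2}) and (\ref{P2}), for $\beta\ne\gamma$ we have $(aE_\beta)_\gamma=\Gamma^\gamma_{\gamma\beta}$ and $(b\ev_\gamma)^\beta=\Gamma^\beta_{\gamma\gamma}$. Hence the full matrix $\Theta_\beta=(\Gamma^\alpha_{\beta\gamma})_{\alpha,\gamma\in I}$ is
$$
\Theta_\beta=\Gamma_\beta+\mu_\beta a+b\nu_\beta+D_\beta,
$$
where $D_\beta$ has at most one nonzero entry $d_\beta$, in the place $(\beta,\beta)$.

By Lemma \ref{gen}, an element of $\fa$ or $\fb$ with at most one nonzero component is zero. So the commuting flows and the additional conservation laws are exactly the functions with values in $\fa$ and $\fb=(\fb^*)^*$, respectively, that satisfy
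\begin{equation}\label{pfaff}
\xi_\beta h=a\mu_\beta h,\qquad \xi_\beta\psi=-\psi\,\nu_\beta b .
\end{equation}
On the trivial bundle with fibre $W=\fa\oplus L\oplus\fb^*$ consider the connection
\begin{equation}\label{nabla}
\nabla_\beta=\xi_\beta+\begin{pmatrix}-a\mu_\beta&0&0\\ \mu_\beta&\Theta_\beta&0\\ 0&\nu_\beta&-\nu_\beta b\end{pmatrix}.
\end{equation}

\begin{proposition}\label{rep}
The connection $\nabla$ is flat. After a gauge transformation that is the identity on $\fa$, it becomes $\nabla_\beta=\xi_\beta+X_\beta$ with constant operators
\begin{equation}\label{X}
X_\beta h=h_\beta E_\beta,\quad X_\beta E_\beta=Z_\beta+\ev_\beta,\quad X_\beta E_\gamma=\Gamma_\beta E_\gamma\ \ (\gamma\ne\beta),\quad X_\beta\fb^*=0 .
\end{equation}
The vectors $Z_\beta\in\fa$ satisfy the relations (\ref{P3}), and for $\beta\ne\delta$
\begin{equation}\label{Z}
(Z_\delta)_\beta=\sum_{\gamma\ne\beta,\delta}\left(\Gamma^\beta_{\delta\gamma}\Gamma^\gamma_{\beta\delta}+c^\gamma_{\beta\delta}\Gamma^\beta_{\gamma\delta}\right).
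\end{equation}
\end{proposition}
{\it Proof:} By (\ref{cocycle}), the curvature of (\ref{nabla}) is block diagonal. By (\ref{flat}), its middle block is zero. Change the splitting of $W$, embedding $L$ by $v\mapsto(-av,v,0)$ and $\fb^*$ by $w\mapsto(-abw,bw,w)$. In the new splitting
$$
\nabla_\beta=\xi_\beta+\begin{pmatrix}0&\pi_\beta&\chi_\beta\\ \mu_\beta&\Gamma_\beta+D_\beta&\rho_\beta\\ 0&\nu_\beta&0\end{pmatrix}
$$
for some $\pi_\beta,\chi_\beta,\rho_\beta$. The transformation is block upper unitriangular, so it does not change the diagonal blocks of the curvature. Put
$$
\Phi_{\alpha\beta}=[\Gamma_\alpha,\Gamma_\beta]-\sum_\eps c^\eps_{\alpha\beta}\Gamma_\eps .
$$
The vanishing of the middle block means that
\begin{equation}\label{middle}
\Phi_{\alpha\beta}+\mu_\alpha\pi_\beta-\mu_\beta\pi_\alpha+\rho_\alpha\nu_\beta-\rho_\beta\nu_\alpha+[D_\alpha,\Gamma_\beta]+[\Gamma_\alpha,D_\beta]
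\end{equation}
is a diagonal matrix, equal to zero if all $D_\eps$ vanish.

Let $\alpha,\beta,\gamma$ be distinct. The entry $(\alpha,\gamma)$ of (\ref{middle}) gives
$$
(\Phi_{\alpha\beta})^\alpha_\gamma+(\pi_\beta E_\gamma)_\alpha+d_\alpha\Gamma^\alpha_{\beta\gamma}=0 .
$$
The first term vanishes unless, for some $\eps$, both $\{\alpha,\beta,\eps\}$ and $\{\alpha,\gamma,\eps\}$ are interacting. So $(\pi_\beta E_\gamma)_\alpha=0$ for all $\alpha$ off the line $\beta\gamma$, and Lemma \ref{gen} gives $\pi_\beta E_\gamma=0$. If $\{\alpha,\beta,\gamma\}$ is interacting, the first term vanishes as well, because $\alpha$-strings contain no triangles. Hence $d_\alpha=0$ for all $\alpha$.

The entry $(\gamma,\beta)$ now gives $(\Phi_{\alpha\beta})^\gamma_\beta+(\rho_\alpha\ev_\beta)^\gamma=0$. The first term vanishes if $\beta$ is off the line $\alpha\gamma$. The $\gamma$-th row of $\rho_\alpha$ is an element of $\fb$, so it is zero by Lemma \ref{gen}. Thus $\rho_\alpha w=y_\alpha(w)E_\alpha$ for some linear forms $y_\alpha$.

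The other two diagonal blocks of the curvature are $\pi_\alpha\mu_\beta-\pi_\beta\mu_\alpha$ and $\nu_\alpha\rho_\beta-\nu_\beta\rho_\alpha$. By what we have just proved, they vanish. So $\nabla$ is flat.

The block $(2,3)$ of the flatness condition is
$$
\xi_\alpha\rho_\beta-\xi_\beta\rho_\alpha+\Gamma_\alpha\rho_\beta-\Gamma_\beta\rho_\alpha-\sum_\eps c^\eps_{\alpha\beta}\rho_\eps+\mu_\alpha\chi_\beta-\mu_\beta\chi_\alpha=0 .
$$
Its rows $\gamma\ne\alpha,\beta$ say that $y(w)=(y_\alpha(w))_{\alpha\in I}$ satisfies (\ref{H1}). Thus $y$ maps $\fb^*$ to $\fa$, and $\rho_\alpha=\mu_\alpha y$. Change the splitting once more, by $w\mapsto w-y(w)$. This makes $\rho_\beta=0$ and replaces $\pi_\beta$ by $\pi_\beta+y\nu_\beta$, which still annihilates $E_\gamma$ for $\gamma\ne\beta$. The block $(2,3)$ becomes $\mu_\alpha\chi_\beta=\mu_\beta\chi_\alpha$. So $(\chi_\beta w)_\alpha=0$ for $\alpha\ne\beta$, and therefore $\chi_\beta=0$.

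Put $Z_\beta=\pi_\beta E_\beta$. The entry $(\beta,\delta)$ of (\ref{middle}), written for the pair $\beta,\delta$, gives $(Z_\delta)_\beta=-(\Phi_{\beta\delta})^\beta_\delta$. This is (\ref{Z}). Hence all components of $Z_\delta$ but one are constant, and so $Z_\delta$ is constant. Finally, the block $(1,2)$ is $\pi_\alpha\Gamma_\beta-\pi_\beta\Gamma_\alpha=\sum c^\eps_{\alpha\beta}\pi_\eps$, which is (\ref{P1}) for the vectors $Z_\beta$. \hfill$\Box$\\

Flatness has two consequences. First, both systems (\ref{pfaff}) are completely integrable, so
\begin{equation}\label{dims}
r=\dim\fb,\qquad \mbox{the number of commuting flows is }\dim\fa .
\end{equation}
Second, $\xi_\beta\mapsto X_\beta$ is a faithful representation of $\fk$. We identify $\fk$ with the span of the $X_\beta$.

\section{The Lie algebra of the system}\label{lie}

Consider the $\fk$-module $\fp=W/\fb^*=\fa\oplus L$. In this module $X_\beta E_\beta=Z_\beta$. The quantities $H_\alpha$, $[\alpha\beta]$, $k^\alpha_{\beta\gamma}$ and $\Psi_\alpha$ are now evaluated at a fixed point $u_0$. Put $M_\delta=(Z_\delta)_\delta$.

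\begin{lemma}\label{M}
For every $\delta$ we have $M_\delta\ne0$.
\end{lemma}
{\it Proof:} Let $\beta_0,\dots,\beta_l$ be a $\delta$-string. Write
$$
\frac{H_{\beta_j}}{[\beta_j\delta]}=\frac{H_{\beta_0}}{[\beta_0\delta]}+z_jH_\delta .
$$
The numbers $z_j$ are distinct. By (\ref{H3}), the same formula holds with any $h\in\fa$ in place of $H$. For consecutive indices $\beta=\beta_{j-1}$, $\gamma=\beta_j$ put
$$
m_j=\Gamma^\beta_{\delta\gamma}\Gamma^\gamma_{\delta\beta}=c^\beta_{\delta\gamma}c^\gamma_{\delta\beta}=k^\beta_{\gamma\delta}k^\gamma_{\beta\delta}[\beta\delta][\gamma\delta]\ne0,
$$
and let $m_0=m_{l+1}=0$. By (\ref{k}), formula (\ref{Z}) reads $(Z_\delta)_\beta=2\sum_\gamma k^\beta_{\gamma\delta}k^\gamma_{\beta\delta}[\beta\delta][\gamma\beta]$. Taking $h=Z_\delta$, we obtain
\begin{equation}\label{toda}
2m_j(z_j-z_{j-1})+2m_{j+1}(z_j-z_{j+1})=C+M_\delta z_j,\qquad j=0,\dots,l,
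\end{equation}
with $C$ independent of $j$. The left sides add up to zero, and the first of them is nonzero. So they are not all equal, and $M_\delta\ne0$. \hfill$\Box$

\begin{lemma}\label{weyl}
There are a positive definite scalar product on $\fa$ and numbers $Q_\alpha$ with $Q_\alpha M_\alpha<0$ such that
\begin{equation}\label{Q}
(Z_\alpha,h)=-Q_\alpha h_\alpha,\qquad h\in\fa .
\end{equation}
\end{lemma}
{\it Proof:} Fix $\alpha$ and complexify. Let $\fk'$ and $L'$ be spanned by the $X_\gamma$ and by the $E_\gamma$ with $\gamma\ne\alpha$. The operator $\ad X_\alpha$ preserves $\fk'$, the operator $X_\alpha$ preserves $L'$, and both restrictions are traceless. The subspace $\fa\oplus\langle E_\alpha\rangle$ is also invariant under $X_\alpha$. For $p$ in this subspace, $X\mapsto Xp$ is a map $\Lambda(p):\fk'\to L'$, and
$$
\Lambda(e^{sX_\alpha}p)=e^{sX_\alpha}\Lambda(p)\,e^{-s\ad X_\alpha}.
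$$
Hence $\det\Lambda(e^{sX_\alpha}p)$ does not depend on $s$. For $h\in\fa$ we have $\det\Lambda(h)=\prod_{\gamma\ne\alpha}h_\gamma$. Since $X_\alpha^2E_\alpha=M_\alpha E_\alpha$, for $s=\pi i/\sqrt{M_\alpha}$ we get
$$
e^{sX_\alpha}h=S_\alpha h:=h-\frac{2h_\alpha}{M_\alpha}Z_\alpha .
$$
So the reflection $S_\alpha$ preserves the polynomial $\prod_{\gamma\ne\alpha}h_\gamma$. Therefore it permutes the hyperplanes $h_\gamma=0$, $\gamma\in I$. These hyperplanes are distinct, because $H^1,H^2\in\fa$.

A linear map preserving each of these hyperplanes multiplies each coordinate $h_\gamma$ by a number. By (\ref{H3}) and indecomposability, these numbers are equal. The reflections $S_\alpha$ have determinant $-1$, so they generate a finite group. Choose a positive definite scalar product invariant under this group. Then $Z_\alpha$ is orthogonal to the hyperplane $h_\alpha=0$, which is (\ref{Q}). Moreover $Q_\alpha M_\alpha=-(Z_\alpha,Z_\alpha)<0$. \hfill$\Box$\\

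Take the scalar product of the relation (\ref{P3}) for the $Z_\alpha$ with $H^1$ and $H^2$. By (\ref{Q}) we get
\begin{equation}\label{T}
Q_\alpha k^\alpha_{\beta\gamma}=T_{\alpha\beta\gamma}[\beta\gamma]
\end{equation}
with $T$ skew-symmetric in all three indices. This has three consequences.

First, $h\mapsto(Q_\alpha h_\alpha)$ is an isomorphism from $\fa$ to $\fb$, by (\ref{H3}) and (\ref{P3}). So $\dim\fa=r$, and $\ev_\alpha\mapsto Z_\alpha$ defines an isomorphism $\iota:\fb^*\to\fa$.

Second, extend the scalar product of $\fa$ to a symmetric form $Q$ on $\fp$ by declaring the $E_\alpha$ orthogonal to $\fa$ and to each other, with $Q(E_\alpha,E_\alpha)=Q_\alpha$. This form is $\fk$-invariant. This follows from (\ref{Q}) and from the fact that $Q_\alpha\Gamma^\alpha_{\beta\gamma}=T_{\alpha\beta\gamma}[\alpha\beta][\beta\gamma]$ is skew-symmetric in $\alpha,\gamma$.

Third, the vectors $\Psi_\alpha$ and $Q_\alpha H_\alpha$ satisfy the same relations (\ref{P3}). So on a $\delta$-string together with $\delta$ they correspond under a linear isomorphism of planes. By (\ref{string}), the numbers $z_j$ form an arithmetic progression. Then (\ref{toda}) becomes $m_{j+1}-m_j=\frac14M_\delta(l-2j)$, whence
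\begin{equation}\label{m}
m_j=\tfrac14\,M_\delta\,j\,(l+1-j).
\end{equation}

\begin{lemma}\label{killing}
The invariant form $\eta(X,Y)=\tr_\fk(\ad X\ad Y)+\tr_\fp(XY)$ on $\fk$ is diagonal in the basis $X_\alpha$, and $\eta_\alpha=\eta(X_\alpha,X_\alpha)$ is nonzero and has the sign of $M_\alpha$.
\end{lemma}
{\it Proof:} We have $\eta_\delta=2M_\delta+4\sum m_j$, the sum being over all edges of all $\delta$-strings. The claim about the sign follows from (\ref{m}). For $\alpha\ne\beta$, formulas (\ref{k}) give
$$
\eta(X_\alpha,X_\beta)=\sum_{\gamma,\eps}k^\gamma_{\alpha\eps}k^\eps_{\beta\gamma}\left([\gamma\alpha][\eps\beta]+[\alpha\eps][\beta\gamma]\right),
$$
the sum being over those $\gamma,\eps$ for which $\alpha,\eps,\beta$ are consecutive in a $\gamma$-string. For such indices $H_\alpha$ and $H_\beta$ are proportional to $H_\eps-zH_\gamma$ and $H_\eps+zH_\gamma$ for some $z$, because the $z_j$ form an arithmetic progression. So the expression in parentheses vanishes. \hfill$\Box$

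\begin{proposition}\label{simple}
Define a bracket on $\fg=\fk\oplus\fp$ by the bracket of $\fk$, the action of $\fk$ on $\fp$, and
$$
[p,q]\in\fk,\qquad \eta([p,q],X)=Q(Xp,q)\qquad(p,q\in\fp,\ X\in\fk).
$$
Then $\fg$ is a split simple Lie algebra with Cartan subalgebra $\fa$. Its roots are $\pm\sqrt{-l_\alpha}\,h_\alpha$, where $l_\alpha=Q_\alpha/\eta_\alpha<0$.
\end{proposition}
{\it Proof:} The bracket on $\fp$ is skew-symmetric and $\fk$-equivariant, since $\eta$ and $Q$ are invariant. Explicitly,
$$
[\fa,\fa]=0,\qquad [h,E_\alpha]=l_\alpha h_\alpha X_\alpha,\qquad
[E_\beta,E_\gamma]=\sum_{\alpha\ne\beta,\gamma}\frac{Q_\gamma\Gamma^\gamma_{\alpha\beta}}{\eta_\alpha}X_\alpha\quad(\beta\ne\gamma).
$$
It remains to show that $J(p,q,s)=[p,q]s+[q,s]p+[s,p]q$ vanishes on $\fp$. The vectors $p$ with $J(p,\cdot,\cdot)=0$ form a $\fk$-submodule, and $\fa$ generates $\fp$. So we may take $p=h\in\fa$. Clearly $J(h,h',\cdot)=0$ for $h'\in\fa$.

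The vector $J(h,E_\beta,E_\gamma)$ is a combination of those $E_\alpha$ for which $\{\alpha,\beta,\gamma\}$ is interacting. By (\ref{k}) and (\ref{T}), the coefficient of $E_\alpha$ is
\begin{equation}\label{jac}
\frac{T_{\alpha\beta\gamma}}{Q_\alpha}\left(l_\alpha h_\alpha[\gamma\alpha][\alpha\beta]+l_\beta h_\beta[\alpha\beta][\beta\gamma]+l_\gamma h_\gamma[\beta\gamma][\gamma\alpha]\right).
\end{equation}
By the invariance of $\eta$, the expression $\eta_\alpha c^\alpha_{\beta\gamma}=-T_{\alpha\beta\gamma}[\beta\gamma]^2/l_\alpha$ is cyclically symmetric. Hence
$$
l_\alpha:l_\beta:l_\gamma=[\beta\gamma]^2:[\gamma\alpha]^2:[\alpha\beta]^2 .
$$
So (\ref{jac}) is a multiple of $[\beta\gamma]h_\alpha+[\gamma\alpha]h_\beta+[\alpha\beta]h_\gamma$, which is zero. Thus $\fg$ is a Lie algebra.

We have $l_\alpha<0$ by Lemmas \ref{weyl} and \ref{killing}. On the plane $\langle X_\alpha,E_\alpha\rangle$ the operator $\ad h$ has the real eigenvalues $\pm\sqrt{-l_\alpha}\,h_\alpha$. So $\fg$ is the sum of $\fa$ and $2n$ one-dimensional root spaces with distinct roots. A nonzero ideal must contain one of these root spaces. It then contains $[X_\alpha,E_\alpha]=Z_\alpha$, and also $X_\alpha$ and $E_\alpha$, since $M_\alpha\ne0$. If $\{\alpha,\beta,\gamma\}$ is interacting, then $[X_\alpha,X_\beta]$ has a nonzero component along $X_\gamma$, so the ideal contains root spaces of the index $\gamma$. By indecomposability it contains all root spaces and all $Z_\alpha$. The latter span $\fa$. Hence $\fg$ is simple. \hfill$\Box$\\

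\noindent{\it Proof of Theorem \ref{main}:} Take $\fg$ from Proposition \ref{simple}, and let $\vartheta$ be $1$ on $\fk$ and $-1$ on $\fp$. Let $\fk$ act trivially on the second summand of $\fp\oplus\fa$. By (\ref{X}), the map
$$
W\to\fp\oplus\fa,\qquad (h,v,w)\mapsto(h+v,\ h-\iota(w)),
$$
is an isomorphism of $\fk$-modules, and it takes $\fa$ to $\Pi_1$. The equations $\xi_\beta g=gX_\beta$, $g(u_0)=1$, define a local diffeomorphism $u\mapsto g(u)\in K$. Multiplication by $g(u)$ identifies $(W,\nabla)$ with the trivial flat bundle with fibre $\fp\oplus\fa$. It takes the subbundle $\fa$ to $\Pi_{g(u)}$.

Return to the splitting used in (\ref{nabla}). By (\ref{pfaff}) we have $\nabla_\beta H^i=H^i_\beta E_\beta$. So the subbundle
$$
W_0=\langle H^1,H^2\rangle\oplus L\oplus\fb^*
$$
is invariant under $\nabla$. It therefore corresponds to a constant subspace $V\subset\fp\oplus\fa$ of codimension $r-2$, and $V\cap\Pi_{g(u)}$ corresponds to $\langle H^1,H^2\rangle$. This subspace is admissible by strict hyperbolicity.

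A conservation law $Bdx+Adt$ defines a linear form on $W_0$ by
$$
H^1\mapsto B,\qquad H^2\mapsto A,\qquad E_\alpha\mapsto\nabla B\cdot e_\alpha,\qquad w\mapsto w(\psi).
$$
This form is horizontal. Indeed,
$$
\xi_\beta B=H^1_\beta\,\nabla B\cdot e_\beta,\qquad \xi_\beta A=H^2_\beta\,\nabla B\cdot e_\beta,\qquad \xi_\beta(\nabla B)=\psi_\beta e^\beta,
$$
and $\psi$ satisfies (\ref{pfaff}). We obtain an injective linear map $\mathcal C\to V^*$. Both spaces have dimension $n+r+2$, so it is an isomorphism. The dual isomorphism identifies $p(u),q(u)$ with $H^1,H^2$. Hence it identifies the generator $p(u)q(u)$ with $\mathbb P(V\cap\Pi_{g(u)})$. \hfill$\Box$

\section{Number of conservation laws and integrability}

In this section the system is indecomposable and doubly hyperbolic, so $r\ge2$.

\begin{corollary}\label{bound}
The number of additional conservation laws satisfies
$$
\frac{r(r+1)}2\le n .
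$$
For $r\ge3$, the pairs $(n,r)$ that occur are exactly
$$
\Big(\tfrac{r(r+1)}2,r\Big),\quad (r^2,r),\quad (r(r-1),r),\quad (24,4),\quad(36,6),\quad(63,7),\quad(120,8),
$$
and the bound is attained exactly by the systems of type $A_r$.
\end{corollary}
{\it Proof:} For $r=2$ the bound says that $n\ge3$. For $r\ge3$ apply Theorems \ref{models} and \ref{main} and count the positive roots of $A_r$, $B_r$, $C_r$, $D_r$, $F_4$, $E_6$, $E_7$, $E_8$. \hfill$\Box$

\begin{corollary}\label{noether}
The space of commuting flows, including $u_s=u_x$ and $u_s=f(u)_x$, has dimension $r$.
\end{corollary}
{\it Proof:} For $r\ge3$ this follows from (\ref{dims}) and $\dim\fa=\dim\fb$. Suppose that $r=2$ and that there is a third flow. The dual system is indecomposable and doubly hyperbolic, and it has at least three additional conservation laws. By the first case it has at least three commuting flows. These are additional conservation laws of the original system, a contradiction. \hfill$\Box$\\

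This is a Noether type theorem that needs no Hamiltonian structure. For comparison, Bolsinov, Konyaev and Matveev \cite{BKM-26} proved that $n$ pointwise independent mutual symmetries force a strictly hyperbolic system to be diagonalizable. In our class there are fewer than $\sqrt{2n}$ independent commuting flows.

\begin{corollary}\label{algebraic}
If $r\ge3$, then the system is linearly degenerate and its ruled variety is algebraic. Near a generic point, $\Sigma$ is given in $\mathbb P(V)$ by the equations
$$
J_i(p)=J_i(h),\qquad i=1,\dots,r,\qquad (p,h)\in V\subset\fp\oplus\fa,
$$
where $J_1,\dots,J_r$ are the basic invariant polynomials of $\fg$.
\end{corollary}
{\it Proof:} The equations hold on every $\Pi_g$. For regular $h$ their differentials are independent, and they remain so on $V$ because $V+\Pi_g=\fp\oplus\fa$. So they define a submanifold of $\mathbb P(V)$ of dimension $n+1=\dim\Sigma$.

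The focal point $q-\lambda_\alpha p$ is the intersection of $V$ with the subspace $\{(gh,h):h_\alpha=0\}$. This subspace is constant along $\xi_\alpha$, since $X_\alpha h=0$ when $h_\alpha=0$. Hence $\xi_\alpha\lambda_\alpha=0$. \hfill$\Box$\\

\noindent{\bf Remark.} Let $S\subset\fp\oplus\fa$ be an $r$-dimensional submanifold with tangent spaces $\Pi_g$. It is a graph over $\fa$. In the coordinates $t_i$ defined by a basis $h^i$ of $\fa$ we have $\partial_i(gh^j)=\partial_j(gh^i)$. As in \cite{F-95}, this means that $g^{-1}\partial_ig=[h^i,Y]$ for a function $Y$ with values in $L$. The compatibility conditions are the $n$-wave equations (see \cite{Te-97})
$$
[h^i,\partial_jY]-[h^j,\partial_iY]=\big[[h^i,Y],[h^j,Y]\big].
$$
The sections of $S$ by translates of $V$ are surfaces with tangent planes $V\cap\Pi_g$, and so represent solutions of our system. Every local analytic solution arises in this way: evolving it along the remaining $r-2$ commuting flows produces $S$.

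\section{Concluding remarks}\label{concl}

\subsection{Two additional conservation laws}
Agafonov \cite{A-19} observed that the known 3-component classes with $r=2$ have no evident generalization to more components. The following systems show that, for large $n$, two additional conservation laws do not force a Hamiltonian structure, and that duality is nontrivial.

\begin{proposition}
Let $n\ge9$ and let $z_1,\dots,z_n$ be distinct positive numbers. There is an indecomposable doubly hyperbolic system with $r=2$, with speeds $z_\alpha$ and dual speeds $z_\alpha^2$. Its ruled variety is not projectively equivalent to that of a Hamiltonian system.
\end{proposition}
{\it Proof:} Put $w_\alpha=\prod_{\beta\ne\alpha}(z_\alpha-z_\beta)^{-1}$. Then $\sum w_\alpha P(z_\alpha)=0$ for every polynomial $P$ of degree at most $7$. Let
$$
H_\alpha=(1,z_\alpha),\qquad\psi_\alpha=w_\alpha(1,z_\alpha^2),\qquad
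k^\alpha_{\beta\gamma}=(z_\beta-z_\alpha)(z_\gamma-z_\alpha)(z_\gamma-z_\beta)\det(\psi_\beta,\psi_\gamma),
$$
and define $c$ and $\Gamma$ by (\ref{k}) for all values of the indices. In each sum over $\eps$ in (\ref{jacobi}) and (\ref{flat}), the summand is $w_\eps$ times a polynomial in $z_\eps$ of degree at most $7$. So all these sums vanish. Hence the fields $\xi_\alpha$ exist, on a nilpotent Lie group, and so do the vectors $e_\alpha$.

The constants $H_\alpha$ and $\psi_\alpha$ satisfy (\ref{H1}), (\ref{H2}) and (\ref{P1}), (\ref{P2}). They define a system with two additional conservation laws and the stated speeds. All triples are interacting, so $r=2$ by (\ref{P3}) and Lemma \ref{basic}.

The cross-ratios of the speeds and those of the dual speeds are projective invariants of $\Sigma$. For a Hamiltonian system they coincide. Here they do not, since no M\"obius transformation agrees with $z\mapsto z^2$ at four points. \hfill$\Box$

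\subsection{The role of the hypotheses}
Direct sums show that indecomposability is needed. So is double hyperbolicity. Take the direct sum of two nondiagonalizable Hamiltonian 3-component systems, and add a seventh equation $v_t=(\lambda v+G(u))_x$. Choose all seven speeds distinct. Choose $G$ so that $k^7_{\beta\gamma}\ne0$ for all distinct $\beta,\gamma\le6$.

Consider a partition with two integrable distributions. The part not containing the index $7$ must consist of a single index. That index would then have a Riemann invariant, which is false. So the system is indecomposable, and yet $n=7$ and $r\ge4$.

\subsection{Autoduality}
The variety swept out by the subspaces $\Pi_g$ lies in the quadric $Q(p,p)=(h,h)$. Its tangent space $\widehat\Pi_g$ is the polar of $\Pi_g$. For rank two this is the autoduality of Hamiltonian systems found in \cite{A-19}. By Theorem \ref{main}, for $r\ge3$ such a quadric exists automatically, once all commuting flows are taken into account.

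\subsection{Complex systems}
Lemma \ref{additive} compares lengths of parallel segments. For holomorphic systems the same argument yields only relations whose coefficients have absolute value one. We do not know whether further examples appear in that setting.

\end{document}
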